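\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{subsection}{section}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fS}{\mathfrak S}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
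\newcommand{\cris}{_{\mathrm{crys}}}
\newcommand{\dR}{_{\mathrm{dR}}}
\newcommand{\rel}{_{\mathrm{rel}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\otimesL}{\otimes^{\mathbb L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Crystalline cohomology in small codimension]{Crystalline cohomology and
subvarieties of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^n$ be a smooth variety of dimension $d$ in characteristic $p$,
defined by equations of degree at most $e$. We prove the Barth--Larsen theorem
for de Rham cohomology and integral crystalline cohomology, in the optimal range
$i\le 2d-n$, when $p\ge C(n)e$ for a computable constant $C(n)$. No lifting of
$X$ is assumed. For every $p$, we show that the cokernel of restriction in
crystalline cohomology has exponent bounded by a polynomial in $e$ in this range.
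If the polarized variety $X$ lifts modulo $p^2$ and $p>2d-n$, the theorem holds
for all $e$, and also for Hodge cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\setcounter{subsection}{1}

Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors $W$.
Consider a smooth closed subscheme $X\subsetneq\P^n$ of pure dimension $d$, and
assume that $\delta:=2d-n$ is non-negative. For such a subvariety over the
complex numbers, the theorems of Barth \cite{Ba70} and Larsen \cite{La73} say
that the restriction map
\begin{equation}
H^i(\P^n,\Z)\lra H^i(X,\Z)
\end{equation}
is bijective for $i\le\delta$, and injective with torsion free cokernel for
$i=\delta+1$. Smooth hypersurfaces show that this range cannot be enlarged.
Over $k$, Lyubeznik \cite{Ly93} proved the analogous theorem for \'etale
cohomology with coefficients of order prime to $p$. At the prime $p$, the
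corresponding problem concerns the maps
\begin{gather}
H^i\cris(\P^n/W)\lra H^i\cris(X/W),\label{fCris}\\
H^i\dR(\P^n/k)\lra H^i\dR(X/k).\label{fdR}
\end{gather}

After inverting $p$, the map \eqref{fCris} is bijective for $i\le\delta$: this
follows from Hartshorne's proof of Barth's theorem \cite{Ha74} and the hard
Lefschetz theorem of Katz--Messing \cite{KM74}. It is also known that Frobenius
is nilpotent on $H^i(X,\sO_X)$ for $0<i\le\delta$ \cite{HS77}. Neither result
controls the torsion of crystalline cohomology, or the divisibility by $p$ of
the powers of the hyperplane class. The difficulty is that the integral weak
Lefschetz theorem of Berthelot \cite{Be73} applies to sections of large degree,
whereas the proofs of Larsen's theorem by Lefschetz arguments use linear
sections. The vanishing theorems that would be needed for these are not
available in characteristic $p$ \cite{Ra78}.

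The purpose of this article is to prove integral results in the whole range
$i\le\delta$. Choose $e\ge1$ such that $X$ is defined, as a scheme, by equations
of degree at most $e$. Our main result is Theorem \ref{ssMain}. It gives a
computable constant $C(n)$ such that, whenever
\begin{equation}\label{fBound}
p\ \ge\ C(n)\,e,
\end{equation}
the maps \eqref{fCris} and \eqref{fdR} are bijective for $i\le\delta$, and
injective for $i=\delta+1$, with torsion free cokernel in the crystalline case.
For arbitrary $p$, let $q\ge 1$ be the largest power of $p$ that is smaller than
$C(n)e$. The theorem also states that
\begin{equation}\label{fExp}
q^{\,i(i+1)/2}\cdot
\mathrm{Coker}\bigl(H^i\cris(\P^n/W)\to H^i\cris(X/W)\bigr)=0
\end{equation}
for $i\le\delta$. For fixed $n$ and $e$, a constructibility argument deduces the
first assertion from characteristic $0$ for all but finitely many $p$, but it
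gives no bound such as \eqref{fBound} on the exceptional primes. We obtain in
addition a result that is independent of $e$ (Theorem \ref{ssLift}): if
$(X,\sO_X(1))$ lifts to $W/p^2$, the Barth--Larsen theorem holds in degrees
$i\le\min(\delta,p-1)$ for Hodge, de Rham and crystalline cohomology.

These results fall short of a complete solution. When neither hypothesis is
satisfied, we prove \eqref{fExp}, but we do not prove that the cokernel
vanishes, and we know no example where it does not.

The geometric setting is the join of $X$ with itself, which Deligne introduced
in the study of connectedness theorems and which Fulton and Lazarsfeld used to
recover Larsen's theorem \cite[\S9]{FL81}. We blow up a copy of the diagonal in
the join. The main ingredient is Theorem \ref{ssVanish}, a vanishing theorem in
degrees $\le\delta$ for logarithmic forms on this blow-up that have zeros of
large order along the exceptional divisor and poles of large order along the two
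ends of the join. The required orders are linear in $e$ and independent of $p$.
Lowering them changes crystalline cohomology by a controlled isogeny, which is
an isomorphism if they are smaller than $p$. In characteristic $0$,
infinitesimal neighbourhoods were used by Ogus \cite{Og73} to prove Barth's
theorem algebraically. The technique of changing multiplicities in logarithmic
de Rham complexes, and its combination with the decomposition of
Deligne--Illusie \cite{DI87}, come from Esnault--Viehweg \cite{EV92} and Hara
\cite{Hara98}.
\medskip

The article is organized as follows.

Section \ref{sLinear} contains two results on coherent cohomology. The first is
a form of Serre's vanishing theorem on $X$ with a bound linear in $e$. The
second is a criterion for the vanishing of higher direct images under a morphism
to $\P^n$.

In section \ref{sJoin}, we construct the blow-up of the join together with its
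morphism to $\P^n$, and we deduce Theorem \ref{ssVanish} from these two results
by Serre duality.

Section \ref{sLog} compares logarithmic complexes with different multiplicities.
It yields vanishing results, and bounds on torsion, for the cohomology of the
open join relative to the diagonal.

We pass from this relative cohomology to the cohomology of $X$ in section
\ref{sMain}, where the main theorems are stated and proved. The last section
gives a consequence for the degrees of subvarieties of $X$.
\medskip

\noindent\textbf{General conventions}

1) The notation $X$, $n$, $d$, $\delta$, $e$ is kept throughout. Thus
$\sI_X(e)$ is generated by its global sections. Since $\delta\ge0$, any two
geometric components of $X$ meet, so $X$ is geometrically connected.

2) The cohomology groups under consideration commute with extension of the
perfect base field. We may therefore assume, and we do, that $k$ is
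algebraically closed.

3) A \emph{bundle} is a locally free module of finite rank. Inverse images of
line bundles and of cohomology classes are often denoted by the same letter.

\section{Vanishing with linear bounds}\label{sLinear}

We need to know from which twist on the higher cohomology of certain bundles on
$X$ vanishes. For the structure sheaf, sharp bounds are known in characteristic
$0$ \cite{BEL91}, and there are also bounds in positive characteristic
\cite{CU02}. We give a direct proof of a less precise statement that covers all
the bundles we shall meet. It uses a Koszul complex that is not exact, in the
manner of \cite{GLP83}.

\begin{defn}\label{ssWidth}
Let $w\ge0$ be an integer. A bundle $\sE$ on $X$ has \emph{width at most $w$} if
$\sE(w)$ and $\sE^\vee(w)$ are both globally generated.
\end{defn}

Width is invariant under duality and subadditive under tensor products. If $\sE$
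has width at most $w$, then $\bigwedge^j\sE$ and $\Sym^j\sE$ have width at most
$jw$, because exterior, symmetric and divided powers preserve surjections of
bundles. The normal bundle $\sN$ of $X$ has width at most $e$, since $\sN(-1)$
and $\sN^\vee(e)$ are globally generated.

\subsection{}\label{ssGen}
We shall use two elementary observations.

a) Let $\sG$ be a globally generated coherent sheaf on a closed subvariety of
$\P^n$, with fibres of dimension at most $\rho$. Then $\sG$ is generated by
$n+\rho$ sections. Indeed, the $(n+\rho)$-tuples of sections that do not span
the fibre at a given point form a subset of codimension at least $n+1$.

b) Let $\sE$ have rank at most $\rho$ and width at most $w$, and let $\sR$ be
the kernel of a surjection $\sO_X(-w)^{M}\to\sE$. Then $\sR$ has width at most
$(M+\rho)w$. Indeed, $\sR^\vee$ is globally generated, and if $\sR$ has rank
$r\ge1$, then
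\[
\sR\ \simeq\ \textstyle\bigwedge^{r-1}\sR^\vee\otimes\det(\sE^\vee)(-Mw).
\]

\begin{prop}\label{ssSerre}
For all $n$ and $\rho$, there is a computable integer $B(n,\rho)$, independent
of $k$, $X$ and $e$, with the following property. If $w\ge e$, and if $\sE$ is a
bundle on $X$ of rank at most $\rho$ and width at most $w$, then
\[
H^i(X,\sE(t))=0\qquad\text{for } i\ge1 \text{ and } t\ge B(n,\rho)\,w.
\]
\end{prop}

\begin{proof}
We construct, by descending induction on $i\ge1$ and for all $\rho$
simultaneously, constants that work in cohomological degrees $\ge i$. There is
nothing to prove for $i>n$. Assume that they have been constructed for degrees
$\ge i+1$.

Consider first $\sO_X$. By \ref{ssGen}~a), there is a surjection
$\sO_{\P^n}(-e)^{2n}\to\sI_X$. Let $\Lambda$ be the associated Koszul complex,
placed in degrees $\le0$, and put
\[
\sR=\Ker\bigl(\sO_X(-e)^{2n}\to\sN^\vee\bigr).
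\]
Locally along $X$, a change of basis turns the $2n$ equations into a regular
sequence followed by zeros. Hence the cohomology sheaf of $\Lambda$ in degree
$-j$ is $\bigwedge^j\sR$. If $t\ge2ne$, the terms of $\Lambda(t)$ have no higher
cohomology, so $H^i(\P^n,\Lambda(t))=0$. The triangle
$\tau_{\le-1}\Lambda\to\Lambda\to\sO_X$ then gives an injection
\[
H^i(X,\sO_X(t))\hookrightarrow H^{i+1}(\P^n,\tau_{\le-1}\Lambda(t)).
\]
The target has a finite filtration by subquotients of the groups
$H^{i+1+j}(X,(\bigwedge^j\sR)(t))$, $j\ge1$. By \ref{ssGen}~b), the bundles
$\bigwedge^j\sR$ have width at most $6n^2e$, and their rank is at most $2^{2n}$.
The induction hypothesis thus provides a computable $B'$, depending only on $n$
and $i$, such that $H^i(X,\sO_X(t))=0$ for $t\ge B'e$.

For general $\sE$, choose a surjection $\sO_X(-w)^{n+\rho}\to\sE$, with kernel
$\sR'$. We have an exact sequence
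\[
H^i(X,\sO_X(t-w))^{n+\rho}\to H^i(X,\sE(t))\to H^{i+1}(X,\sR'(t)).
\]
The first term vanishes for $t\ge(B'+1)w$. The induction hypothesis applies to
the last one, since $\sR'$ has rank at most $n+\rho$ and width at most
$(n+2\rho)w$. This completes the induction.
\end{proof}

\begin{lem}\label{ssCrit}
Let $\pi:Y\to\P^n$ be a proper morphism, and $\sG$ a coherent sheaf on $Y$ such
that
\begin{equation}\label{fCrit}
H^i(Y,\sG\otimes\pi^*\sO(-j))=0\qquad\text{for } 0\le j\le n,\ i>j.
\end{equation}
Then $R^i\pi_*\sG=0$ for all $i\ge1$.
\end{lem}

\begin{proof}
Suppose that $R\pi_*\sG\ne0$. Let $i$ be maximal with $R^i\pi_*\sG\ne0$, and let
$z$ be a closed point of the support of this sheaf. By Nakayama's lemma,
\[
H^i(\P^n,R\pi_*\sG\otimesL k(z))=R^i\pi_*\sG\otimes k(z)\ne0.
\]
Resolve $k(z)$ by the Koszul complex of $n$ linear forms. The projection formula
shows that $H^{i+j}(Y,\sG\otimes\pi^*\sO(-j))\ne0$ for some $0\le j\le n$.
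Therefore $i=0$.
\end{proof}

\section{Differential forms on the blow-up of the join}\label{sJoin}

We now introduce the auxiliary variety on which the argument takes place, and
prove the vanishing theorem that accounts for the number $\delta$.

\subsection{}\label{ssJoin}
View $\P^n$ as the space of lines in $V=k^{n+1}$. Let $L_1,L_2$ be the inverse
images of $\sO_X(1)$ under the projections $p_1,p_2:X\times X\to X$. Let
\[
\phi:J\lra X\times X
\]
be the bundle of lines in $L_1^{-1}\oplus L_2^{-1}$, and
$H^{-1}\subset L_1^{-1}\oplus L_2^{-1}$ the tautological line bundle. The two
components $v_1,v_2$ of this inclusion vanish on disjoint sections $S_1,S_2$ of
$\phi$, and
\begin{equation}\label{fS}
\sO_J(S_1)\simeq H\otimes L_1^{-1},\qquad \sO_J(S_2)\sim H\otimes L_2^{-1}.
\end{equation}
We put $S=S_1+S_2$. For $u\ge0$, we have
$R\phi_*H^u=\bigoplus_{u_1+u_2=u}L_1^{u_1}\otimes L_2^{u_2}$, where
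$u_1,u_2\ge0$. The sheaf $\Omega^1_{J/X\times X}(\log S)$ is trivial, which
gives exact sequences
\begin{equation}\label{fRelForms}
0\to\phi^*\Omega^l_{X\times X}\to\Omega^l_J(\log S)
\to\phi^*\Omega^{l-1}_{X\times X}\to0.
\end{equation}

Over the diagonal of $X\times X$, the diagonal line in
$\sO_X(-1)\oplus\sO_X(-1)$ defines a smooth closed subscheme $\Delta\subset J$.
We identify $\Delta$ with $X$. It has codimension $d+1$, it does not meet $S$,
and $H$, $L_1$, $L_2$ all restrict to $\sO_X(1)$ on it.

Through the inclusions $L_j^{-1}\subset V\otimes\sO$, we can regard $v_1-v_2$ as
a section of $V\otimes H$. Its zero scheme is $\Delta$. Indeed, on this zero
scheme $v_1=v_2$ vanishes nowhere, so the two projections to $\P^n$ agree, and
$X\to\P^n$ is a monomorphism.

Let $b:Y\to J$ be the blow-up of $\Delta$, with exceptional divisor $E$, and let
$f:E\to X$ be the projection. Then $Y$ is smooth and projective of dimension
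$2d+1$, and $D=E+S$ is a smooth divisor on $Y$. The section $v_1-v_2$ defines a
morphism
\begin{equation}\label{fPi}
\pi:Y\lra\P^n,\qquad \pi^*\sO(1)\simeq H(-E).
\end{equation}

\subsection{}\label{ssConormal}
Let $\sC$ be the conormal bundle of $\Delta$ in $J$. The components of $v_1-v_2$
generate $\sC(1)$. By \eqref{fRelForms}, $\omega_J|_\Delta\simeq\omega_X^2$, so
$\det\sC\simeq\omega_X$. Since $\omega_X^{-1}\simeq\det(\sN^\vee)(n+1)$, the
line bundle $\omega_X^{-1}(ne)$ is globally generated. So is the bundle
$\Omega^1_X(2)$. The isomorphisms
\[
\sC^\vee\simeq\textstyle\bigwedge^d\sC\otimes\omega_X^{-1},\qquad
(\Omega^1_X)^\vee\simeq\Omega^{d-1}_X\otimes\omega_X^{-1}
\]
now show that $\sC$ and $\Omega^1_X$ have width at most $3ne$.

The morphism $f$ is a projective bundle of relative dimension $d$, with
$f_*\sO_E(-E)=\sC$. If we set $\sD_j=(\Sym^{j-d-1}\sC\otimes\det\sC)^\vee$ for
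$j\ge d+1$, then
\begin{equation}\label{fRf}
Rf_*\sO_E(jE)\simeq
\begin{cases}
\sO_X&\text{if } j=0,\\
0&\text{if } 1\le j\le d,\\
\sD_j[-d]&\text{if } j\ge d+1.
\end{cases}
\end{equation}
Let $\sD$ be one of $\sO_X,\sD_{d+1},\dots,\sD_n$. The bundles
$\bigwedge^\beta\sC\otimes\Omega^l_X\otimes\sD$ have rank bounded in terms of
$n$, and width bounded by $e$ times a function of $n$. By Proposition
\ref{ssSerre}, there is a computable integer $A(n)\ge1$ such that, with
$a_0=A(n)e$,
\begin{equation}\label{fa0}
H^i\bigl(X,(\textstyle\bigwedge^\beta\sC\otimes\Omega^l_X\otimes\sD)(t)\bigr)=0
\end{equation}
for $i\ge1$, $t\ge a_0$, and all $\beta$, $l$, $\sD$. We define
\begin{equation}\label{fC}
C(n)=2A(n)+n+3.
\end{equation}

For $\gamma\ge0$, let $\sB_{l,\gamma}$ be the image of
$\bigwedge^\gamma\sC\otimes\Omega^{l-\gamma}_J|_\Delta$ in $\Omega^l_J|_\Delta$.
It is an iterated extension of the bundles
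$\bigwedge^\beta\sC\otimes\Omega_X^{l-\beta}$, $\beta\ge\gamma$. Hence
\eqref{fRf} and \eqref{fa0} imply that
\begin{equation}\label{fVanE}
H^i\bigl(E,f^*(\sB_{l,\gamma}(t))(jE)\bigr)=0
\qquad\text{for } t\ge a_0,\ 0\le j\le n,\ i>j.
\end{equation}

The next lemma expresses the logarithmic forms on $Y$ in terms of these bundles.

\begin{lem}\label{ssFil}
The sheaf $\Omega^l_Y(\log D)$ has a filtration
$G_0\subset G_1\subset\dots\subset G_{d+1}=\Omega^l_Y(\log D)$ such that
\[
G_0=b^*\Omega^l_J(\log S),\qquad
G_\gamma/G_{\gamma-1}\simeq(f^*\sB_{l,\gamma})(\gamma E)\quad(\gamma\ge1).
\]
\end{lem}

\begin{proof}
Define $G_\gamma$ as the intersection of $\Omega^l_Y(\log D)$ and
$(b^*\Omega^l_J(\log S))(\gamma E)$ in the sheaf of rational $l$-forms. The
assertion is clear outside $E$. Near a point of $\Delta$, choose \'etale
coordinates $t_0,\dots,t_d,z_1,\dots,z_d$ on $J$ such that $\Delta$ is defined
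by the $t_i$. On the chart $t_i=t_0y_i$ of $Y$, we have
$dt_i/t_0=dy_i+y_i\,dt_0/t_0$. Thus the forms $dt_i/t_0$ and $dz_j$ are a basis
of $\Omega^1_Y(\log D)$ on this chart. The other charts are symmetric, so
\[
\Omega^l_Y(\log D)=\bigoplus_{|I|+|I'|=l}\sO_Y(|I|E)\,dt_I\wedge dz_{I'}
\]
over the domain of the coordinates. It follows that $G_0$ and $G_{d+1}$ are as
stated. It also follows that $G_\gamma/G_{\gamma-1}$ is the twist by $\gamma E$
of the subbundle of $f^*(\Omega^l_J|_\Delta)$ spanned by the
$dt_I\wedge dz_{I'}$ with $|I|\ge\gamma$. This subbundle is
$f^*\sB_{l,\gamma}$.
\end{proof}

\begin{thm}\label{ssVanish}
Let $a\ge a_0$ and $m\ge2a+n+3$. Then
\begin{equation}\label{fVanish}
H^i\bigl(Y,\Omega^r_Y(\log D)(-mE+aS)\bigr)=0
\end{equation}
for $i\le\delta$ and all $r$.
\end{thm}

\begin{proof}
Put $l=2d+1-r$. By Serre duality, the group \eqref{fVanish} is dual to
$H^{2d+1-i}(Y,\sG)$, where
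\[
\sG=\Omega^l_Y(\log D)\bigl((m-1)E-(a+1)S\bigr).
\]
If $i\le\delta$, then $2d+1-i>n$. It is therefore enough to prove that $\sG$ has
no higher direct images under $\pi$. This property is stable under extensions,
and under twisting by powers of $\pi^*\sO(1)$.

Put $u=m-2a-3\ge n$ and $\sA=H^u\otimes(L_1\otimes L_2)^{a+1}$. By \eqref{fS}
and \eqref{fPi},
\[
\sG\otimes\pi^*\sO(m-1)\simeq\Omega^l_Y(\log D)\otimes\sA,\qquad
\sA|_\Delta\simeq\sO_X(m-1).
\]
We apply Lemma \ref{ssCrit} to suitable twists of the graded pieces given by
Lemma \ref{ssFil}. In what follows, $0\le j\le n$, so that $m-1-j\ge a_0$.

For $\gamma\ge1$, we have
\[
(G_\gamma/G_{\gamma-1})\otimes\sA\otimes\pi^*\sO(\gamma-j)\simeq
f^*\bigl(\sB_{l,\gamma}(m-1+\gamma-j)\bigr)(jE).
\]
By \eqref{fVanE}, the sheaf
$(G_\gamma/G_{\gamma-1})\otimes\sA\otimes\pi^*\sO(\gamma)$ satisfies
\eqref{fCrit}.

It remains to check \eqref{fCrit} for $G_0\otimes\sA$. Set
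$\sE=\Omega^l_J(\log S)\otimes\sA\otimes H^{-j}$. Then
$G_0\otimes\sA\otimes\pi^*\sO(-j)\simeq(b^*\sE)(jE)$ is an iterated extension of
$b^*\sE$ and of the sheaves
\[
f^*\bigl(\sB_{l,0}(m-1-j)\bigr)(j'E),\qquad 1\le j'\le j.
\]
The latter have no cohomology in degrees $>j$, again by \eqref{fVanE}. Since
$Rb_*\sO_Y=\sO_J$, the cohomology of $b^*\sE$ is that of $\sE$. As $u-j\ge0$,
the sequence \eqref{fRelForms} shows that $R\phi_*\sE$ is an iterated extension
of sheaves
\[
\Omega^{l_1}_X(t_1)\boxtimes\Omega^{l_2}_X(t_2),\qquad t_1,t_2\ge a+1.
\]
These have no higher cohomology, by \eqref{fa0} and the K\"unneth formula. The
theorem follows.
\end{proof}

\section{Logarithmic complexes with multiplicities}\label{sLog}

Our next task is to pass from the large multiplicities of Theorem
\ref{ssVanish} to the multiplicities $m=1$, $a=0$, which describe the cohomology
of $Y\setminus S$ relative to $E$.

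\subsection{}\label{ssK}
For integers $m,a$, exterior differentiation of rational forms defines a complex
\[
K_{m,a}=\Omega^\bullet_Y(\log D)(-mE+aS).
\]
Although $Y$ need not lift to $W$, this complex has a crystalline counterpart,
whose construction we recall (see \cite{Ts99}, \cite[2.11]{NS08}). Give $Y$ the
logarithmic structure $M_Y$ defined by $D$. On an exact logarithmic
PD-thickening $T$ of an open subset of $Y$, one has
$M_T/\sO_T^\times=M_Y/\sO_Y^\times$. Each of $E$ and $S$ is a section of this
sheaf, and its liftings to $M_T$ form an $\sO_T^\times$-torsor mapping to
$\sO_T$. One obtains invertible crystals $\sO(-E)$ and $\sO(-S)$ on the
logarithmic crystalline site of $Y/W$, with morphisms to the structure sheaf.

Let $\sK_{m,a}$ be the derived direct image of the crystal
$\sO(-E)^{\otimes m}\otimes\sO(-S)^{\otimes-a}$ on the Zariski site of $Y$.
There are natural morphisms $\sK_{m',a'}\to\sK_{m,a}$ for $m'\ge m$ and
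$a'\le a$. The logarithmic Poincar\'e lemma \cite[Th.~6.4]{Ka89} has the
following consequences.

a) If $\fY$ is a smooth formal lifting of an open subset of $Y$, and
$\fD=\fE+\fS$ is a smooth relative divisor lifting $D$, then $\sK_{m,a}$ is
represented on this open subset by $\Omega^\bullet_{\fY}(\log\fD)(-m\fE+a\fS)$.
The above morphisms are represented by the inclusions.

b) One has $R\Gamma(Y,\sK_{m,a})\otimesL_Wk\simeq R\Gamma(Y,K_{m,a})$. The
complex $R\Gamma(Y,\sK_{m,a})$ is derived $p$-complete, so its cohomology
modules are finitely generated.

\begin{lem}\label{ssCones}
Let $m\ge1$ and $a\ge0$. Denote by $Q$ and $Q'$ the respective cones of
\[
\sK_{m,0}\to\sK_{1,0}\qquad\text{and}\qquad\sK_{m,0}\to\sK_{m,a}.
\]

{\normalfont(i)} The cohomology sheaves of $Q$ and $Q'$ vanish in degrees
$\le0$.

{\normalfont(ii)} The cohomology sheaves of $Q$ are annihilated by the least
common multiple of the integers $1\le\nu<m$, and those of $Q'$ by the least
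common multiple of the integers $1\le\nu\le a$.
\end{lem}

In particular, $K_{m,0}\to K_{1,0}$ is a quasi-isomorphism if $m\le p$, and
$K_{m,0}\to K_{m,a}$ is a quasi-isomorphism if $a<p$.

\begin{proof}
The statement is local. The complexes $Q$ and $Q'$ are supported on the disjoint
divisors $E$ and $S$ respectively. Near a point of $E$, choose a lifting $\fY$
with \'etale coordinates, one of which, say $t$, defines $\fE$. The coordinates
identify the completion of $\sO_{\fY}$ along $\fE$ with $\sO_{\fE}[[t]]$. By
\ref{ssK}~a), $Q$ is represented by the direct sum, for $1\le\nu<m$, of the
complexes
\[
t^\nu\,\Omega^\bullet_{\fE}\ \oplus\
t^\nu\frac{dt}{t}\wedge\Omega^{\bullet-1}_{\fE}.
\]
The summand of index $\nu$ is the cone of multiplication by $\nu$ on
$\Omega^\bullet_{\fE}$, shifted by $-1$. The terms of $\Omega^\bullet_{\fE}$ are
flat over $W$, so locally
\begin{equation}\label{fCone}
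Q\ \simeq\ \bigoplus_{1\le\nu<m}
(\Omega^\bullet_{\fE}/\nu\,\Omega^\bullet_{\fE})[-1].
\end{equation}
This proves both assertions for $Q$. The same computation along $\fS$, with
exponents $-a\le\nu\le-1$, proves them for $Q'$.
\end{proof}

\begin{prop}\label{ssRel}
Let $q\ge1$ be the largest power of $p$ such that $q<C(n)e$.

{\normalfont(i)} For $1\le i\le\delta$, the module $H^i(Y,\sK_{1,0})$ is
annihilated by $q^{2i-1}$.

{\normalfont(ii)} If $p\ge C(n)e$, then $H^i(Y,K_{1,0})=0$ for $i\le\delta$.
\end{prop}

\begin{proof}
Take $a=a_0$ and $m=2a_0+n+3$, so that $a<m\le C(n)e$. Theorem \ref{ssVanish}
and the Hodge spectral sequence give $H^i(Y,K_{m,a})=0$ for $i\le\delta$. If
$p\ge C(n)e$, the complexes $K_{m,a}$ and $K_{1,0}$ are quasi-isomorphic by
Lemma \ref{ssCones}. This proves (ii).

For any $p$, \ref{ssK}~b) and Nakayama's lemma give $H^i(Y,\sK_{m,a})=0$ for
$i\le\delta$. In these degrees we therefore have exact sequences
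\begin{gather*}
H^{i-1}(Y,Q')\to H^i(Y,\sK_{m,0})\to0,\\
H^i(Y,\sK_{m,0})\to H^i(Y,\sK_{1,0})\to H^i(Y,Q).
\end{gather*}
By Lemma \ref{ssCones}, the cohomology sheaves of $Q$ and $Q'$ lie in degrees
$\ge1$ and are annihilated by $q$. The hypercohomology spectral sequence shows
that $q^i$ annihilates $H^i(Y,Q)$ and that $q^{i-1}$ annihilates
$H^{i-1}(Y,Q')$. Assertion (i) follows.
\end{proof}

When there is a lifting modulo $p^2$, the multiplicities can be multiplied by
$p$ repeatedly, and the size of $a_0$ no longer matters.

\begin{prop}\label{ssRelLift}
Assume that $X$ has a smooth lifting over $W/p^2$ to which $\sO_X(1)$ lifts.
Then
\[
H^s(Y,\Omega^r_Y(\log D)(-E))=0\qquad\text{for } r+s\le\min(\delta,p-1).
\]
\end{prop}

\begin{proof}
The definitions of $J$, $S$, $\Delta$, $Y$ and $E$ involve only the pair
$(X,\sO_X(1))$, so $(Y,D)$ lifts to $W/p^2$. No lifting of $\pi$ is needed. Let
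$F:Y\to Y'$ be the relative Frobenius morphism. By \cite[4.2.3]{DI87}, there is
an isomorphism
\[
\tau_{<p}F_*\Omega^\bullet_Y(\log D)\ \simeq\
\bigoplus_{r<p}\Omega^r_{Y'}(\log D')[-r]
\]
in the derived category of $\sO_{Y'}$-modules. Fix $i\le\min(\delta,p-1)$, and
put
\[
\eta(m,a)=\sum_{r+s=i}\dim_kH^s\bigl(Y,\Omega^r_Y(\log D)(-mE+aS)\bigr).
\]
Tensoring the above isomorphism with $\sO_{Y'}(-mE'+aS')$ and using the
projection formula, we obtain
\[
\eta(m,a)=\dim_kH^i(Y,K_{pm,pa})\le\eta(pm,pa).
\]
By Lemma \ref{ssCones}, $K_{p^2,0}\to K_{p^2,1}$ is a quasi-isomorphism. Hence,
for every $\nu\ge0$,
\[
\eta(1,0)\le\eta(p,0)=\dim_kH^i(Y,K_{p^2,1})
\le\eta(p^2,1)\le\eta(p^{\nu+2},p^\nu).
\]
Since $p^2>2$, Theorem \ref{ssVanish} applies to $(m,a)=(p^{\nu+2},p^\nu)$ for
large $\nu$. Thus $\eta(1,0)=0$.
\end{proof}

\section{The restriction theorems}\label{sMain}

We can now state the two results announced in the introduction. The constant
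$C(n)$ is the one defined in \eqref{fC}.

\begin{thm}\label{ssMain}
Let $X\subsetneq\P^n$ be a smooth closed subscheme of pure dimension $d$ over a
perfect field of characteristic $p$. Assume that $\sI_X(e)$ is globally
generated and that $\delta=2d-n\ge0$.

{\normalfont(i)} If $p\ge C(n)e$, the maps \eqref{fCris} and \eqref{fdR} are
bijective for $i\le\delta$. For $i=\delta+1$, they are injective, and the
cokernel of \eqref{fCris} is torsion free.

{\normalfont(ii)} For any $p$, let $q\ge1$ be the largest power of $p$ such that
$q<C(n)e$. For $i\le\delta$, the map \eqref{fCris} is injective and its cokernel
is annihilated by $q^{i(i+1)/2}$.
\end{thm}

\begin{thm}\label{ssLift}
With $X$ as above, assume that $(X,\sO_X(1))$ lifts to $W/p^2$, and put
$\delta'=\min(\delta,p-1)$. Then
\begin{equation}\label{fHodge}
H^s(\P^n,\Omega^r_{\P^n})\lra H^s(X,\Omega^r_X)
\end{equation}
is bijective for $r+s\le\delta'$ and injective for $r+s=\delta'+1$. Moreover,
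the conclusions of Theorem {\normalfont\ref{ssMain}~(i)} hold with $\delta'$ in
place of $\delta$, for any $e$.
\end{thm}

Both proofs are given in \ref{ssProof}. They rest on a formal argument that is
the same for the three cohomology theories involved.

\subsection{}\label{ssFormal}
Let $H^*$ denote crystalline cohomology over $W$, de Rham cohomology, or Hodge
cohomology graded by total degree. Let $H^i\rel$ denote respectively
\[
H^i(Y,\sK_{1,0}),\qquad H^i(Y,K_{1,0}),\qquad
\bigoplus_{r+s=i}H^s(Y,\Omega^r_Y(\log D)(-E)).
\]
For $Z=J$ or $Y$, write $H^*(Z,\log S)$ for the cohomology with logarithmic
poles along $S$. We use the following standard exact sequences.

a) The sequence of the pair $(Y,E)$:
\[
H^i\rel\to H^i(Y,\log S)\to H^i(E).
\]

b) The residue sequences, which are compatible with $b^*$:
\[
H^{i-2}(S)\xrightarrow{\,g\,}H^i(Z)\to H^i(Z,\log S)
\xrightarrow{\mathrm{res}}H^{i-1}(S)\xrightarrow{\,g\,}H^{i+1}(Z).
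\]
Here $g$ is the Gysin map. If we identify $S_1$ and $S_2$ with $X\times X$, the
projection formula gives
\begin{equation}\label{fGysin}
g(\beta_1,\beta_2)=\beta_1\,c_1(\sO(S_1))+\beta_2\,c_1(\sO(S_2)).
\end{equation}

For Hodge and de Rham cohomology, a) and b) come from the exact sequences
\begin{gather*}
0\to\Omega^\bullet_Y(\log D)(-E)\to\Omega^\bullet_Y(\log S)
\to\Omega^\bullet_E\to0,\\
0\to\Omega^\bullet_Z\to\Omega^\bullet_Z(\log S)\to\Omega^\bullet_S[-1]\to0.
\end{gather*}
Their crystalline versions are the case of a smooth divisor in the theory of
\cite[Ch.~2]{NS08}; see \cite[2.11]{NS08} for a).

Let $h\in H^2(X)$ be the hyperplane class, and $h_j=p_j^*h$. We fix a point
$x_0\in X(k)$.

\begin{lem}\label{ssAlg}
{\normalfont(i)} If $i\ge1$, and if an integer $\kappa$ annihilates $H^i\rel$,
then $\kappa H^i(X)\subset h\cdot H^{i-2}(X)$.

{\normalfont(ii)} If $j\ge1$, $H^{2j-1}\rel=0$ and $h^{j-1}\ne0$, then
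$h^j\ne0$.
\end{lem}

\begin{proof}
Let $\alpha\in H^i(X)$, and put $\theta=p_1^*\alpha-p_2^*\alpha$. The inverse
image of $\theta$ on $Y$ vanishes on $E$, because $E$ maps to the diagonal of
$X\times X$. By \ref{ssFormal}~a), the image of $\kappa\theta$ in
$H^i(Y,\log S)$ is zero. By \ref{ssFormal}~b), there are classes
$\beta_1,\beta_2\in H^{i-2}(X\times X)$ such that
$\kappa\theta=g(\beta_1,\beta_2)$ in $H^i(Y)$.

We restrict this equality to $S_1$. The line bundle $\sO(S_2)$ is trivial on
$S_1$, so $\sO(S_1)$ restricts to $L_2\otimes L_1^{-1}$ by \eqref{fS}. We get
\[
\kappa\theta=\beta_1(h_2-h_1)\qquad\text{in } H^i(X\times X).
\]
The classes $p_2^*\alpha$ and $h_2$ vanish on $X\times\{x_0\}$. Restricting to
this subscheme proves (i).

To prove (ii), suppose that $h^j=0$, and put
\[
\beta=h_1^{j-1}+h_1^{j-2}h_2+\dots+h_2^{j-1}.
\]
By \eqref{fS} and \eqref{fGysin}, we have
$g(-\beta,\beta)=(h_1-h_2)\beta=h_1^j-h_2^j=0$ in $H^{2j}(J)$. So there is a
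class $\xi\in H^{2j-1}(J,\log S)$ with residue $(-\beta,\beta)$. Since $\Delta$
does not meet $S$, the restriction $\xi|_\Delta\in H^{2j-1}(X)$ is defined.
Subtracting $\phi^*p_1^*(\xi|_\Delta)$ from $\xi$ does not change its residue,
so we may assume that $\xi|_\Delta=0$. Then $b^*\xi$ vanishes on $E$, and
$b^*\xi=0$ by \ref{ssFormal}~a). Taking residues on $Y$ gives $\beta=0$.
Restriction to $X\times\{x_0\}$ now gives $h^{j-1}=0$, a contradiction.
\end{proof}

\subsection{}\label{ssProof}
\emph{Proof of Theorems \ref{ssMain} and \ref{ssLift}.}
Let $H^*$ be de Rham or Hodge cohomology, and let $0\le\epsilon\le\delta$ be
such that $H^i\rel=0$ for $i\le\epsilon$. We have $H^0(X)=k$. Lemma
\ref{ssAlg}~(i), with $\kappa=1$, shows by induction that
$H^i(\P^n)\to H^i(X)$ is surjective for $i\le\epsilon$. Lemma \ref{ssAlg}~(ii)
shows by induction that $h^j\ne0$ for $2j\le\epsilon+1$, so the map is injective
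for $i\le\epsilon+1$.

If $p\ge C(n)e$, Proposition \ref{ssRel}~(ii) allows us to take
$\epsilon=\delta$ for de Rham cohomology. Under the hypothesis of Theorem
\ref{ssLift}, Proposition \ref{ssRelLift} allows us to take $\epsilon=\delta'$
for Hodge cohomology, hence also for de Rham cohomology by the Hodge spectral
sequence of $K_{1,0}$. This proves the assertions about \eqref{fdR} and
\eqref{fHodge}.

In either case, let $T$ be the cone of
$R\Gamma\cris(\P^n/W)\to R\Gamma\cris(X/W)$. It is a perfect complex of
$W$-modules, and $T\otimesL_Wk$ is the cone of the corresponding map in de Rham
cohomology \cite[\S7]{BO78}. We have just seen that $H^i(T\otimesL_Wk)=0$ for
$i\le\epsilon$. The exact sequences
\[
0\to H^i(T)/pH^i(T)\to H^i(T\otimesL_Wk)\to H^{i+1}(T)[p]\to0
\]
show that $H^i(T)=0$ for $i\le\epsilon$, and that $H^{\epsilon+1}(T)$ is torsion
free. Thus \eqref{fCris} is bijective for $i\le\epsilon$ and injective for
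$i=\epsilon+1$. In the latter degree its cokernel embeds in
$H^{\epsilon+1}(T)$. This completes the proof of Theorem \ref{ssMain}~(i) and of
Theorem \ref{ssLift}.

Finally, let $p$ be arbitrary. The class $h^d$ has trace $\deg X\ne0$ in $W$, so
\eqref{fCris} is injective for $i\le2d$. By Proposition \ref{ssRel}~(i) and
Lemma \ref{ssAlg}~(i),
\[
q^{2i-1}H^i\cris(X/W)\subset h\cdot H^{i-2}\cris(X/W)
\qquad\text{for } 1\le i\le\delta.
\]
The cokernel of \eqref{fCris} is zero for $i=-1$ and $i=0$, and
\[
(2i-1)+\frac{(i-2)(i-1)}{2}=\frac{i(i+1)}{2}.
\]
Assertion (ii) of Theorem \ref{ssMain} follows by induction on $i$.
\hfill$\Box$

\section{Application to the degrees of subvarieties}\label{sDeg}

Over the complex numbers, Larsen's theorem implies that the degree of $X$
divides the degree of any of its subvarieties of codimension at most $\delta/2$.
In characteristic $p$, \'etale cohomology gives this divisibility up to an
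undetermined power of $p$. The preceding theorems bound that power.

\begin{cor}\label{ssDeg}
Let $Z\subset X$ be a closed subvariety of codimension $j$, with $2j\le\delta$,
and let $q$ be as in Theorem {\normalfont\ref{ssMain}}. Then $\deg X$ divides
$q^{j(2j+1)}\deg Z$. It divides $\deg Z$ in each of the following cases:

{\normalfont(i)} $p\ge C(n)e$;

{\normalfont(ii)} $p>2j$ and $(X,\sO_X(1))$ lifts to $W/p^2$.
\end{cor}

\begin{proof}
Put $\lambda=\deg Z/\deg X$. For a prime $\ell\ne p$, the theorem of Lyubeznik
recalled in the introduction gives $H^{2j}(X,\Z_\ell(j))=\Z_\ell\,h^j$. If the
class of $Z$ is $\mu h^j$, cup product with $h^{d-j}$ shows that $\mu=\lambda$.
Hence $\lambda\in\Z_\ell$.

The subvariety $Z$ also has a class in $H^{2j}\cris(X/W)$, compatible with
intersection numbers \cite{Gr85}. By Theorem \ref{ssMain}~(ii), the same
argument gives $q^{j(2j+1)}\lambda\in W$. In cases (i) and (ii), Theorems
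\ref{ssMain}~(i) and \ref{ssLift} give $\lambda\in W$.
\end{proof}

\begin{rmk}\label{ssLast}
The inequality \eqref{fBound} is used only to make the cones of Lemma
\ref{ssCones} acyclic. For smaller $p$, the summands of \eqref{fCone} with
$p\mid\nu$ are non-zero, and likewise along $S$. Our argument does not show that
they contribute nothing to $H^i(Y,\sK_{1,0})$ in degrees $i\le\delta$.

The following question therefore remains open: is \eqref{fCris} bijective for
all $i\le2d-n$, for every smooth $X\subset\P^n$ and every $p$? By Theorems
\ref{ssMain} and \ref{ssLift}, a counterexample with $p>2d-n$ would need
equations of degree greater than $p/C(n)$, and would admit no lifting modulo
$p^2$ as a polarized variety.
\end{rmk}

\begin{thebibliography}{Hara98}

\bibitem[Ba70]{Ba70} W.~Barth, \emph{Transplanting cohomology classes in
complex-projective space}, Amer. J. Math. \textbf{92} (1970), 951--967.

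\bibitem[Be73]{Be73} P.~Berthelot, \emph{Sur le ``th\'eor\`eme de Lefschetz
faible'' en cohomologie cristalline}, C. R. Acad. Sci. Paris S\'er. A
\textbf{277} (1973), 955--958.

\bibitem[BO78]{BO78} P.~Berthelot, A.~Ogus, \emph{Notes on crystalline
cohomology}, Mathematical Notes \textbf{21}, Princeton University Press, 1978.

\bibitem[BEL91]{BEL91} A.~Bertram, L.~Ein, R.~Lazarsfeld, \emph{Vanishing
theorems, a theorem of Severi, and the equations defining projective varieties},
J. Amer. Math. Soc. \textbf{4} (1991), 587--602.

\bibitem[CU02]{CU02} M.~Chardin, B.~Ulrich, \emph{Liaison and
Castelnuovo--Mumford regularity}, Amer. J. Math. \textbf{124} (2002),
1103--1124.

\bibitem[DI87]{DI87} P.~Deligne, L.~Illusie, \emph{Rel\`evements modulo $p^2$ et
d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987),
247--270.

\bibitem[EV92]{EV92} H.~Esnault, E.~Viehweg, \emph{Lectures on vanishing
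theorems}, DMV Seminar \textbf{20}, Birkh\"auser, 1992.

\bibitem[FL81]{FL81} W.~Fulton, R.~Lazarsfeld, \emph{Connectivity and its
applications in algebraic geometry}, in Algebraic geometry (Chicago, 1980),
Lecture Notes in Math. \textbf{862}, Springer, 1981, 26--92.

\bibitem[Gr85]{Gr85} M.~Gros, \emph{Classes de Chern et classes de cycles en
cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France \textbf{21}
(1985).

\bibitem[GLP83]{GLP83} L.~Gruson, R.~Lazarsfeld, C.~Peskine, \emph{On a theorem
of Castelnuovo, and the equations defining space curves}, Invent. Math.
\textbf{72} (1983), 491--506.

\bibitem[Hara98]{Hara98} N.~Hara, \emph{A characterization of rational
singularities in terms of injectivity of Frobenius maps}, Amer. J. Math.
\textbf{120} (1998), 981--996.

\bibitem[Ha74]{Ha74} R.~Hartshorne, \emph{Varieties of small codimension in
projective space}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1017--1032.

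\bibitem[HS77]{HS77} R.~Hartshorne, R.~Speiser, \emph{Local cohomological
dimension in characteristic $p$}, Ann. of Math. \textbf{105} (1977), 45--79.

\bibitem[Ka89]{Ka89} K.~Kato, \emph{Logarithmic structures of
Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns
Hopkins University Press, 1989, 191--224.

\bibitem[KM74]{KM74} N.~Katz, W.~Messing, \emph{Some consequences of the Riemann
hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974),
73--77.

\bibitem[La73]{La73} M.~E.~Larsen, \emph{On the topology of complex projective
manifolds}, Invent. Math. \textbf{19} (1973), 251--260.

\bibitem[Ly93]{Ly93} G.~Lyubeznik, \emph{\'Etale cohomological dimension of
algebraic varieties}, Ann. of Math. \textbf{137} (1993), 71--128.

\bibitem[NS08]{NS08} Y.~Nakkajima, A.~Shiho, \emph{Weight filtrations on log
crystalline cohomologies of families of open smooth varieties}, Lecture Notes in
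Math. \textbf{1959}, Springer, 2008.

\bibitem[Og73]{Og73} A.~Ogus, \emph{Local cohomological dimension of algebraic
varieties}, Ann. of Math. \textbf{98} (1973), 327--365.

\bibitem[Ra78]{Ra78} M.~Raynaud, \emph{Contre-exemple au ``vanishing theorem''
en caract\'eristique $p>0$}, in C.~P.~Ramanujam, a tribute, Springer, 1978,
273--278.

\bibitem[Ts99]{Ts99} T.~Tsuji, \emph{Poincar\'e duality for logarithmic
crystalline cohomology}, Compositio Math. \textbf{118} (1999), 11--41.

\end{thebibliography}

\end{document}
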